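\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Singularity analysis of Hadamard products\\ by a double Cauchy integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadamard products of generating functions arise in computing moments of
additive functionals on random trees. The central theorem of Kapur's
dissertation states that the Hadamard product of two $\Delta$-regular
functions is $\Delta$-regular, and that bounds $O(|1-z|^a)$ and
$O(|1-z|^b)$ on the factors give a polynomial plus $O(|1-z|^{a+b+1})$
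for the product, with an extra logarithm when $a+b+1$ is a nonnegative
integer. We give a short, self-contained proof for all real $a$ and $b$.

Our approach is to multiply two copies of Cauchy's coefficient formula,
both taken over the usual contour of singularity analysis. One elementary
inequality then supplies the analytic continuation and splits the estimate
into two integrals of powers. No contour has to be deformed.
\end{abstract}

\section{Introduction}

\subsection{Background}

The \emph{Hadamard product} of $f(z)=\sum_n f_nz^n$ and
$g(z)=\sum_n g_nz^n$ is
\[
  (f\odot g)(z):=\sum_{n\ge0}f_ng_nz^n .
\]
It enters the analysis of search trees because the recurrences for moments
multiply a counting sequence by a toll sequence. The transfer theorems of
Flajolet and Odlyzko~\cite{FO} can be applied to $f\odot g$ once we know
that it continues beyond the unit disc and how it behaves near $z=1$.
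Kapur obtained both facts in the theorem that concludes the central chapter
of~\cite[\S4.3]{Kapur}, a chapter that grew from an outline by Flajolet.
In symbolic form the rule is
\[
  O(|1-z|^a)\odot O(|1-z|^b)=\text{polynomial}+O(|1-z|^{a+b+1}),
\]
with a logarithmic factor in the remainder if $a+b+1\in\{0,1,2,\dots\}$.
Our goal is a simpler proof of this rule, stated precisely as
Theorem~\ref{thm:main}.

The simplest complete earlier proof known to us is that of Fill, Flajolet,
and Kapur~\cite[Propositions~9 and~10]{FFK}. Flajolet and
Sedgewick~\cite[\S VI.10.2]{FS} follow that treatment, and Fill and
Janson~\cite[\S12]{FJ} appeal to it in their work on conditioned
Galton--Watson trees; see also~\cite{FJW}. Both \cite{Kapur} and \cite{FFK}
start from Hadamard's formula~\cite{Hadamard}
\[
  (f\odot g)(z)=\frac1{2\pi i}\oint f(w)\,g(z/w)\,\frac{dw}{w}.
\]
Here the path must pass between two forbidden regions, one with its tip
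at~$1$ and the other with its tip at~$z$. Most of the work lies in
constructing such a path and estimating its pieces uniformly in the
position of~$z$. This settles the case $a+b+1<0$. The other cases are
reached in~\cite{Kapur} through a differentiation theorem, an integration
theorem, and a change of basis involving Stirling numbers.

We start instead from
\[
  (f\odot g)(z)=\frac1{(2\pi i)^2}\oint\!\!\oint
  \frac{f(u)\,g(v)}{uv-z}\,du\,dv .
\]
Since $z$ is no longer in the argument of $f$ or $g$, the standard contour
of~\cite{FO} serves for both variables, whatever the direction from which
$z$ approaches~$1$. All the geometry is in a lower bound for $|uv-z|$
(Lemma~\ref{lem:kernel}), which is proved by comparing moduli.
Derivatives in $z$ fall on the rational kernel, so no differentiation
theorem is needed.

Several ingredients are borrowed. The double integral expresses the
classical link between Hadamard products and multiplicative convolution of
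analytic functionals; see, e.g.,~\cite{DS,LM}. Products of
Flajolet--Odlyzko contours are used by Chen~\cite{Chen} for multivariate
transfer theorems. The relations~\eqref{eq:stolz} are the familiar reason
why a Stolz region $|1-w|\le C(1-|w|)$ is closed under multiplication; we
use them on the other side of the unit circle. The plan of estimating a
derivative and integrating back is taken from~\cite{Kapur,FFK}. What we add
is Lemma~\ref{lem:kernel} and the observation that it replaces the whole
contour analysis.

\subsection{Roadmap}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:integration}
proves a routine integration lemma. In Section~\ref{sec:hadamard} we
continue $f\odot g$ analytically, bound one of its derivatives, and deduce
the theorem.

\section{Notation and definitions}\label{sec:notation}

\begin{definition}
For $0<\phi<\pi/2$ and $\eta>0$, let
\[
  \Delta(\phi,\eta):=\{z:\ |z|<1+\eta,\ z\ne1,\ |\arg(z-1)|>\phi\}.
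\]
A power series is \emph{$\Delta$-regular} if it has an analytic
continuation to one of these domains.
\end{definition}

Using closed regions, as in~\cite{Kapur}, gives the same class of functions.
We do not ask that $1$ be an actual singular point. (The definition
in~\cite{Kapur} is worded for series of radius of convergence~$1$, but the
property proved there for the product, and needed for transfer, is the
continuation.) Estimates as $z\to1$ are uniform in the domain under
discussion, and $h^{(j)}(1)$ means the limit of $h^{(j)}(z)$ as $z\to1$ in
that domain. To treat all remainders together we put, for real $t$ and
$0<x<1$,
\[
  E_t(x):=\begin{cases}
    x^t\ln(1/x)&\text{if }t\in\{0,1,2,\dots\},\\
    x^t&\text{otherwise.}
  \end{cases}
\]

\section{Singular expansions and integration}\label{sec:integration}

The following fact is standard; compare~\cite[\S4.2]{Kapur}.

\begin{lemma}\label{lem:integration}
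Let $F$ be analytic in $\Delta(\phi,\eta)$ and let $t$ be real. If
$F'(z)=P(z)+O(E_{t-1}(|1-z|))$ as $z\to1$ for a polynomial $P$, then
$F(z)=Q(z)+O(E_t(|1-z|))$ for a polynomial $Q$ with $Q'=P$.
\end{lemma}

\begin{proof}
Subtracting a primitive of $P$, we may take $P=0$. Write $\delta:=|1-z|$,
and fix $0<r<\min\{\eta,1/2\}$ such that the bound on $F'$ holds for
$\delta\le r$.

Suppose $t\le0$. On the arc $\delta=r$ of the domain $F'$ is bounded, and
hence so is $F$. Integrating from this arc straight toward~$1$ gives
$F(z)=O(1+\int_\delta^r x^{t-1}\,dx)=O(E_t(\delta))$.

Suppose $t>0$. Then $\int_0^\delta E_{t-1}(x)\,dx=O(E_t(\delta))$. So along
each ray ending at~$1$ the function $F$ has a limit, from which it differs
by $O(E_t(\delta))$, uniformly in the ray. These limits are equal, because
$F$ varies by $O(\delta E_{t-1}(\delta))=o(1)$ along the arc of
radius~$\delta$. Take $Q$ to be their common value.
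\end{proof}

\section{Hadamard products}\label{sec:hadamard}

Throughout this section $a$ and $b$ are arbitrary real numbers, $f$ and $g$
are analytic in $\Delta(\phi_0,\eta_0)$, and
\begin{equation}\label{eq:hyp}
  f(z)=O(|1-z|^a),\qquad g(z)=O(|1-z|^b)\qquad\text{as }z\to1 .
\end{equation}
Choose any $\phi_0<\phi<\phi'<\pi/2$ and $0<\eta<\min\{\eta_0,1\}$, and set
\[
  c:=\cos\phi,\qquad
  \sigma:=\frac{\cos\phi-\cos\phi'}3,\qquad
  \eta':=\min\Bigl\{\frac\eta2,\,2\sigma^2\Bigr\},\qquad
  \lambda:=\min\Bigl\{\frac\eta{24},\,\frac\sigma6\Bigr\}.
\]
We write $h:=f\odot g$ and $\Delta':=\Delta(\phi',\eta')$.

\begin{proposition}\label{prop:derivative}
The function $h$ continues analytically to $\Delta'$. For some positive
integer $m>a+b+1$,
\[
  h^{(m)}(z)=O(|1-z|^{a+b+1-m})\qquad\text{as $z\to1$ in $\Delta'$.}
\]
\end{proposition}

For $0<\epsilon\le\eta/8$, let $\gamma_\epsilon$ be the positively oriented
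boundary of $\{w\in\Delta(\phi,\eta):|1-w|>\epsilon\}$. It consists of an
inner arc on $|1-w|=\epsilon$, two segments on the rays
$\arg(w-1)=\pm\phi$, and an outer arc on $|w|=1+\eta$. Its points satisfy
\begin{equation}\label{eq:size}
  7/8\le1-\epsilon\le|w|\le2 .
\end{equation}
The proposition rests on the following inequality.

\begin{lemma}\label{lem:kernel}
If $z\in\Delta'$, $0<\epsilon\le\lambda|1-z|$, and $u,v\in\gamma_\epsilon$,
then
\[
  |uv-z|\ge\lambda\,\bigl(|1-u|+|1-v|\bigr).
\]
\end{lemma}

\begin{proof}
Put $\delta:=|1-z|$ and $d:=|uv-z|$. Since $\delta<3$, we do have
$\epsilon\le\eta/8$. If $u$ or $v$ is on the outer arc, then
$d\ge(1+\eta)(1-\epsilon)-(1+\eta/2)\ge\eta/4\ge6\lambda$, which suffices
because $|1-u|+|1-v|\le6$.

Otherwise we have
\begin{equation}\label{eq:moduli}
  |w|-1\ge c|1-w|-2\epsilon\quad(w=u,v),
  \qquad\qquad |z|-1\le(c-2\sigma)\delta .
\end{equation}
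The first inequality follows from $|w|\ge\operatorname{Re}w$ on the segments
and from $|w|\ge1-\epsilon$ on the inner arc. For the second, note that
$c-2\sigma=\cos\phi'+\sigma$. If $\delta\le2\sigma$, then
\[
  |z|-1\le\tfrac12(|z|^2-1)=\operatorname{Re}(z-1)+\tfrac12\delta^2
  \le(\cos\phi'+\sigma)\delta,
\]
while if $\delta>2\sigma$, then $|z|-1<2\sigma^2<\sigma\delta$.

Now let $S:=|1-u|+|u|\,|1-v|$ and use the identities
\begin{equation}\label{eq:stolz}
  1-uv=(1-u)+u(1-v),\qquad |uv|-1=(|u|-1)+|u|\,(|v|-1).
\end{equation}
The first gives $\delta\le S+d$. The second, with \eqref{eq:size}
and~\eqref{eq:moduli}, gives $|uv|-1\ge cS-6\epsilon\ge cS-\sigma\delta$.
As $0<c-\sigma<1$, we obtain
\[
  d\ \ge\ |uv|-|z|\ \ge\ cS-(c-\sigma)\delta
  \ \ge\ cS-(c-\sigma)(S+d)\ \ge\ \sigma S-d .
\]
Thus $d\ge\sigma S/2\ge(\sigma/4)(|1-u|+|1-v|)$, and $\sigma/4\ge\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:derivative}]
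For $0<\epsilon<\lambda\eta'$ and $|z|<1/2$ we have
\begin{equation}\label{eq:double}
  h(z)=\frac1{(2\pi i)^2}\int_{\gamma_\epsilon}\int_{\gamma_\epsilon}
  \frac{f(u)\,g(v)}{uv-z}\,du\,dv .
\end{equation}
Indeed, by~\eqref{eq:size} the series
$(uv-z)^{-1}=\sum_{n\ge0}z^nu^{-n-1}v^{-n-1}$ converges uniformly on the
contours, and by Cauchy's formula its $n$th term contributes $f_ng_nz^n$.

By Lemma~\ref{lem:kernel} the denominator in~\eqref{eq:double} does not
vanish for $z$ in
\[
  U_\epsilon:=\{z\in\Delta':|1-z|>\epsilon/\lambda\},
\]
so the integral is analytic there. Since $\epsilon/\lambda<\eta'\le1/2$,
the set $U_\epsilon$ contains $0$ and is connected (move along rays
from~$1$ to an arc of radius between $\epsilon/\lambda$ and~$\eta'$).
These sets increase to $\Delta'$ as $\epsilon\downarrow0$. By the identity
theorem, $h$ continues to $\Delta'$ and \eqref{eq:double} holds throughout
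$U_\epsilon$.

Choose positive integers $p>a+1$ and $q>b+1$, and let $m:=p+q-1$. Given
$z\in\Delta'$ with $|1-z|<\eta'$, take $\epsilon:=\lambda|1-z|/2$, so that
$z\in U_\epsilon$. Differentiate~\eqref{eq:double} $m$ times with this
contour held fixed. The kernel becomes $m!\,(uv-z)^{-p-q}$, and
Lemma~\ref{lem:kernel} gives
\[
  |uv-z|^{-p-q}\le\lambda^{-p-q}\,|1-u|^{-p}\,|1-v|^{-q}.
\]
By compactness, the bounds~\eqref{eq:hyp} hold with one constant $K$ on all
of $\overline{\Delta(\phi,\eta)}\setminus\{1\}$. Hence
\[
  |h^{(m)}(z)|\le\frac{m!\,K^2}{4\pi^2\lambda^{p+q}}
  \int_{\gamma_\epsilon}|1-u|^{a-p}\,|du|\,
  \int_{\gamma_\epsilon}|1-v|^{b-q}\,|dv| .
\]
For $\tau<-1$ the inner arc, the segments, and the outer arc contribute
\[
  \int_{\gamma_\epsilon}|1-w|^\tau\,|dw|
  \le2\pi\epsilon^{\tau+1}+2\int_\epsilon^\infty x^\tau\,dx+4\pi\eta^\tau
  =O(\epsilon^{\tau+1}).
\]
Taking $\tau=a-p$ and $\tau=b-q$ yields
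$h^{(m)}(z)=O(\epsilon^{a+b+2-p-q})=O(|1-z|^{a+b+1-m})$.
\end{proof}

All three cases of Kapur's theorem now follow at once.

\begin{theorem}\label{thm:main}
Let $f$ and $g$ be analytic in $\Delta(\phi_0,\eta_0)$ and
satisfy~\eqref{eq:hyp}, and put $s:=a+b+1$. Then $h=f\odot g$ is
$\Delta$-regular. More precisely, for every $\phi'\in(\phi_0,\pi/2)$ there
is an $\eta'>0$ such that $h$ is analytic in $\Delta(\phi',\eta')$, the
limits $h^{(j)}(1)$ exist for $0\le j<s$, and the following hold as $z\to1$
in that domain.
\begin{enumerate}[(a)]
\item If $s<0$, then $h(z)=O(|1-z|^s)$.
\item If $k<s<k+1$ for an integer $k\ge-1$, then
\[
  h(z)=\sum_{j=0}^{k}\frac{h^{(j)}(1)}{j!}(z-1)^j+O(|1-z|^s).
\]
\item If $s$ is a nonnegative integer, then
\[
  h(z)=\sum_{j=0}^{s-1}\frac{h^{(j)}(1)}{j!}(z-1)^j
  +O\Bigl(|1-z|^s\ln\frac1{|1-z|}\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:derivative} gives the continuation and
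$h^{(m)}(z)=O(E_{s-m}(|1-z|))$ with $m>s$. Applying
Lemma~\ref{lem:integration} $m$ times in $\Delta'$, we find a polynomial
$Q$ such that
\[
  h^{(j)}(z)=Q^{(j)}(z)+O(E_{s-j}(|1-z|)),\qquad 0\le j\le m .
\]
For $j<s$ the remainder tends to zero, so $h^{(j)}(1)$ exists and equals
$Q^{(j)}(1)$. When $Q$ is expanded in powers of $z-1$, the terms of degree
$j\ge s$ are $O(|1-z|^s)$. Therefore
\[
  h(z)=\sum_{0\le j<s}\frac{h^{(j)}(1)}{j!}(z-1)^j+O(E_s(|1-z|)),
\]
which is (a), (b), or (c) according to the value of $s$.
\end{proof}

\begin{remark}
As in~\cite{Kapur,FFK}, whole expansions are composed by bilinearity.
Suppose that $f$ and $g$ are $\Delta$-regular, with $f=F+O(|1-z|^A)$ and
$g=G+O(|1-z|^B)$, where $F$ and $G$ are finite linear combinations of
powers of $1-z$ with exponents in $[a,A)$ and $[b,B)$, respectively.
Two applications of Theorem~\ref{thm:main} show that
\[
  f\odot g-F\odot G=(f-F)\odot g+F\odot(g-G)
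\]
is a polynomial plus $O(E_C(|1-z|))$, where $C:=1+\min\{A+b,\,a+B\}$.
The term $F\odot G$ is a linear combination of the explicit functions
$(1-z)^\alpha\odot(1-z)^\beta={}_2F_1(-\alpha,-\beta;1;z)$, whose expansions
at $z=1$ are classical.
\end{remark}

\begin{thebibliography}{10}

\bibitem{Chen}
L.~Chen.
A transfer theorem for multivariate $\Delta$-analytic functions with a
power-law singularity. arXiv:2201.03539, 2022.

\bibitem{DS}
C.~Dubussy and J.-P. Schneiders.
Holomorphic cohomological convolution and Hadamard product.
\emph{Publ. Res. Inst. Math. Sci.}, 58(1):21--48, 2022.

\bibitem{FFK}
J.~A. Fill, P.~Flajolet, and N.~Kapur.
Singularity analysis, Hadamard products, and tree recurrences.
\emph{J. Comput. Appl. Math.}, 174(2):271--313, 2005. arXiv:math/0306225.

\bibitem{FJ}
J.~A. Fill and S.~Janson.
The sum of powers of subtree sizes for conditioned Galton--Watson trees.
arXiv:2104.02715, 2021.

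\bibitem{FJW}
J.~A. Fill, S.~Janson, and S.~Wagner.
Conditioned Galton--Watson trees: The shape functional, and more on the sum
of powers of subtree sizes and its mean. arXiv:2212.10871, 2022.

\bibitem{FO}
P.~Flajolet and A.~Odlyzko.
Singularity analysis of generating functions.
\emph{SIAM J. Discrete Math.}, 3(2):216--240, 1990.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick.
\emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{Hadamard}
J.~Hadamard.
Th\'eor\`eme sur les s\'eries enti\`eres.
\emph{Acta Math.}, 22:55--63, 1899.

\bibitem{Kapur}
N.~Kapur.
\emph{Additive functionals on random search trees}.
PhD thesis, The Johns Hopkins University, 2003. arXiv:math/0304411.

\bibitem{LM}
T.~Lorson and J.~M\"uller.
Convolution operators on spaces of holomorphic functions.
Preprint, Universit\"at Trier, 2015.

\end{thebibliography}

\end{document}
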